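# Two topological classes contain almost all dimer configurations on the stacked triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimer configurations on the stacked triangular lattice carry a Pfaffian sign, which local flips conserve. Neural networks trained on a 4×4×4 sample suggested that this Z₂ invariant is the only one. We prove two precise versions of this statement. In an infinite column, the sign is a complete invariant; in particular, two hopfions annihilate. In a large box with even sides, there are exactly two macroscopic flip classes, one for each sign, and each contains asymptotically half of all configurations. For a cube of side n, the remaining classes together have weight at most exp(−cn²/log²n). The proof is analytical and uses no computation.

## I. Introduction

A conservation law tells us which states of a system cannot be reached, but not which ones can. The distinction matters in constrained models, where local dynamics may split the configuration space into many more pieces than the known charges predict.

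The dimer model is a standard example. Its natural move is the flip of two parallel dimers on a plaquette, which is also the kinetic term of the Rokhsar–Kivelson Hamiltonian [1]. On simply connected pieces of the square lattice, flips connect all configurations [2]. In three dimensions they do not: Freedman, Hastings, Nayak and Qi found a conserved Pfaffian sign, and a local defect, the hopfion, which reverses it [3]. On the cubic lattice there is also an integer invariant, known as the twist or Hopf number [4,5].

For the non-bipartite stacked triangular lattice, Bednik used neural networks to argue that only the Z₂ sign survives, and left this to be checked by other methods [6]. The closest rigorous results concern bipartite lattices. They connect configurations after refining the lattice [3,7], or in cylinders whose base is fixed while the height diverges [8–10]. In particular, Klivans and Saldanha found two giant flip classes for such cylinders in dimension at least four [10]. Connectivity results for the planar triangular lattice and for decorated graphs allow longer cycles [11,12].

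Here we use flips alone, and allow all three sides of the sample to grow together.

**Theorem 1.** *There are absolute constants c, C > 0 with the following property. Consider an L_x × L_y × N box of the stacked triangular lattice, with open boundaries and even sides, such that N ≥ C and min(L_x, L_y) ≥ C log N. It has two flip classes, of opposite Pfaffian sign, each containing a fraction at least*

$$\tfrac12-\exp\left(-c\,L_xL_y/\log^2N\right)$$

*of all dimer configurations.*

The main idea is that an ordered droplet acts as a catalyst. Next to it, any bounded rearrangement that preserves the sign can be carried out by flips. A typical configuration contains a droplet that can be grown into a needle spanning the height of the box, and such a needle orders the whole sample.

In Sec. II we define the model and classify configurations in an infinite column. In Sec. III we prove Theorem 1, and in Sec. IV we discuss it. Appendix A proves two technical lemmas, and Appendix B computes a fundamental group.

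## II. Dimer model in an infinite column

Sites are pairs (v,z), with v = (x,y). Bonds join sites differing by ±e₁, ±e₂, ±e₃ or ±e_z, where e₁ = (1,0), e₂ = (0,1) and e₃ = e₁ − e₂. We draw the layers with equilateral triangles and give all bonds unit length. Distances are graph distances; within a layer the distance is

$$\|v\|=\max(|x|,|y|,|x+y|).$$

We call ±x, ±y and ±(x+y) the *row functions*.

The 4-cycles are three kinds of horizontal rhombi and three kinds of vertical squares. They give the six flips of Ref. [6]. We write D ∼ D′ if two configurations are connected by flips. The *crystal* is the configuration whose dimers all join layers 2k−1 and 2k.

To define the sign, orient one layer so that every triangle has an odd number of clockwise bonds [13]. Reverse this orientation in alternate layers, and orient vertical bonds upwards. Let M_ij = ±i according to the orientation, and let n_ij be the dimer occupation numbers. The sign is Pf(M_ij n_ij), normalized to +1 on the crystal [3,6].

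Shifting the dimers around an alternating cycle preserves the sign exactly when an odd number of its bonds point along it. This holds for every 4-cycle. It fails for the hexagon surrounding a site, as one sees by summing over its six triangles. Hence any even-sided box containing such a hexagon has coverings of both signs: cover the hexagon in two consecutive layers, keep the crystal elsewhere, and shift one of the two hexagons.

We often use the following consequence of two flips.

**Sliding.** Let e be a bond vector, and call a dimer parallel to it an e-dimer. If d is not an e-dimer and the four sites of d+e and d+2e are covered by two e-dimers, then d can be moved to d+2e, leaving two e-dimers behind.

**Theorem 2.** *Let H be a parallelogram of the triangular lattice with at least 20 sites on each side. Take two configurations on H × Z that have finitely many horizontal dimers and differ in finitely many dimers. They are connected by flips if and only if their relative sign is +1.*

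The proof uses a variant of Saldanha's domino complex [8]. The vertices of the complex X(H) are the subsets S ⊂ H, called *states*. An edge joins S to S ∪ b whenever the bond b is disjoint from S; traversing it in either direction *toggles* b. There are two kinds of 2-cells:

- Toggles of disjoint bonds commute.
- On a rhombus disjoint from S, adding one pair of opposite sides equals adding the other pair.

**Proposition.** *X(H) has two components, given by the parity of |S|. The fundamental group of each has order at most two.*

This is proved in Appendix B.

*Proof of Theorem 2.* For each gap between consecutive layers, let S be the set of columns whose vertical bond is occupied differently than in the crystal. On passing through a layer, its horizontal dimers are added to S if the layer is odd, and removed from S if it is even. So a configuration gives a path in X(H), and every path arises in this way. Our two configurations give paths with the same endpoints.

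Sliding vertically lets us space out the toggles as we like. It also interchanges consecutive disjoint toggles. Two consecutive toggles of one bond can be slid into adjacent layers and removed by a flip. The second kind of 2-cell is a horizontal flip. Thus homotopic paths give equivalent configurations.

There are at most two homotopy classes of paths with given endpoints. Both signs occur: pass through a state in which a hexagon and its centre are empty, and insert the pair of hexagons described above. Since flips preserve the sign, the sign determines the class. ∎

In particular, in a sufficiently large crystal a hopfion is equivalent to its mirror image, and two hopfions are equivalent to none. These are the identifications observed in Ref. [6].

## III. Dimer model in a large box

From now on c and C denote positive absolute constants that may change from line to line. Named constants are fixed in order of appearance.

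### A. Building crystals and using them as catalysts

Cut each side of the box into intervals of 6 sites, allowing the last to have 6, 8 or 10. This divides the box into *blocks*, labelled (i,j,k). A set of sites is *closed* if it is a union of dimers, and *crystalline* if it is a union of dimers of the crystal.

Given a vertical axis of blocks, let Hex(s) consist of the positions (i,j) within distance s of it, with Hex(−1) = ∅. We use two kinds of sets of blocks.

- A *stack* meets each block layer in a set lying between Hex(s) and Hex(s+1), where s may depend on the layer. It stays at least five blocks from the side walls.
- A *corner set* is stable under increasing i, decreasing j and decreasing k. It grows from an obtuse corner of the box.

Let R be the constant of the next lemma. A *local move* is a sign-preserving change of configuration whose support has diameter at most r = 2R + 60. It is *realizable* if its initial and final configurations are connected by flips.

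**Lemma 1.** *There is an absolute constant R with the following property. Let K ⊂ K′ be two stacks with the same axis, or two corner sets, and suppose K is closed.*

*(a) K′∖K can be made crystalline by a change supported outside K and within distance R of K′∖K.*

*(b) Suppose K′∖K is connected, and choose a spare block in it. A sequence of local moves, supported in the same region, makes K′∖K closed, and crystalline apart from the spare block.*

When enlarging a stack, we always attach one extra block to its rim to serve as the spare.

**Lemma 2.** *There are absolute constants ρ and m with the following property. Consider a local move D → D′ with support U, and let B be the set of sites within distance ρ of U. Let K be crystalline and disjoint from B, and let e be a bond vector.*

*Define the shadow of B to be the smallest set that contains B, is closed in D, and contains p+e whenever it contains p and p+e ∉ K. Suppose that for every p in the shadow:*

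- *p+e belongs to the box;*
- *if p+e ∈ K, then p+e, …, p+me ∈ K.*

*Then the move is realizable.*

Both lemmas are proved in Appendix A.

To control shadows we use *trails*. A trail is a sequence of sites outside K with q₀ ∈ B and

$$q_{i+1}=q_i+f_i+e,$$

where f_i is zero or the vector from q_i to its dimer partner, and f_i ≠ −e. Every site of the shadow lies on a trail or is the partner of a site that does.

We may always prepare the ground for a move. If the same realizable moves, disjoint from U, are applied to both D and D′, it suffices to connect the resulting configurations.

### B. The reach of a crystalline prism

**Lemma 3.** *Let e be horizontal. After preparatory flips disjoint from K ∪ U, both row functions φ with φ(e) = 1 have the following properties along every trail. The function φ never decreases. Its total increase is at least the absolute change of z, and over n steps it is at least n/3 − C.*

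*Proof.* By symmetry take e = e₁, so φ is x or x+y. A step increases φ by 1 + φ(f_i) ≥ 0, and by exactly 1 if f_i is vertical. The increase vanishes only if f_i = −e₃ (for φ = x) or f_i = −e₂ (for φ = x+y). Three consecutive steps of zero increase therefore use three parallel dimers on two consecutive rhombi with sides e₂, e₃.

We remove such triples by a height function argument, as in Ref. [2]. Write horizontal positions as ae₂ + be₃. Give the dimer from (a,b) to (a+1,b) the weight (−1)^{a+b}b, and give all other dimers weight zero. Flipping a pair of e₂-dimers to e₃-dimers on the rhombus at (a,b) changes the total weight by (−1)^{a+b}.

Consecutive rhombi have opposite parity, so each triple admits a flip that lowers the weight. Perform such flips outside K ∪ U until none remains.

A trail never repeats a site, because the sum of the two row functions strictly increases. So only boundedly many of its steps meet U. Away from these, φ increases at least once in every three steps. ∎

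Let P(s,I) = Hex(s) × I, where I is an interval of layers made of whole block layers, and put t = 6s. The *radius* of a site is its horizontal distance from a fixed column in the axis. Up to a bounded error, P(s,I) consists of the sites with height in I and radius at most t.

**Lemma 4.** *There is a constant C₀ such that the following holds for large t and d ≤ t/20. Suppose P(s,I) is crystalline. A local move outside it is realizable if its support has radius at most t+d and every layer of the box within distance d+C₀ of the support belongs to I.*

*Proof.* Let K consist of the sites with height in I and radius at most t′ = t − C, where C makes K crystalline and disjoint from B. Measure positions from the axis. By symmetry, assume that e₁ is the bond direction closest to the position of U. On B we then have

$$|y|\le (t+d)/2+C,\qquad x,\ x+y\ge t/2-C.$$

Take e = −e₁ and apply Lemma 3. Within 3d + C steps, both x and x+y fall to t′ or below. During these steps |y| stays below t′, and x and x+y stay positive. So the other four inequalities defining the hexagon remain true.

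While one of x and x+y exceeds t′, Lemma 3 bounds the change of height by d + C. For C₀ large, every trail therefore ends by entering K.

The box is convex, so no step in direction e leaves it. Every lattice line meeting the hexagon has at least t′ ≥ m sites in it. Lemma 2 applies. ∎

Vertical growth has an obstacle. A *staircase* of length ℓ is a sequence of ℓ horizontal dimers (q_i, q_i+f_i) such that

$$q_{i+1}=q_i+f_i-e_z,\qquad \varphi(f_i)=1,$$

for one fixed row function φ. Read backwards, it is an ascending sequence of the same kind. Put C₁ = R + 30.

**Lemma 5.** *There is ε > 0 such that the following holds for large t. Suppose P(s,I) is crystalline and I has at least t layers. Suppose no staircase of length ⌊εt⌋ lies at radii in (t+C₁, 2t] and at heights within t of the top of I. Then every local move outside P(s,I) and within distance R+30 of the next block layer of Hex(s) is realizable. The same holds at the bottom of I.*

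*Proof.* Put d = ⌊t/30⌋. By Lemmas 1(b) and 4, we can prepare a crystalline plate K of radius t+d and thickness at least m, at depth d + O(1) below the top of I. The preparation is disjoint from U.

Take e = −e_z. A trail reaches the level of the plate within d + C steps. If it misses the plate, some row function rises from at most t+C to more than t+d. A step raises it by at most one, so all but C steps are staircase steps.

Discard the first C and last C steps. The remaining ones have radius greater than t+C₁ and lie above the region changed in preparing the plate. The boundedly many exceptional steps cut them into boundedly many staircases. One of these has length at least ct, which is a contradiction if ε is small.

So all trails enter the plate from above, and Lemma 2 applies. ∎

### C. A needle orders the whole box

Fix a sufficiently large constant s₁. A *needle* is a crystalline prism P(s₁,[1,N]). Let D₊ be the crystal. Let D₋ be a fixed configuration of sign −1 that is crystalline outside the block at (1,L_y,N).

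**Lemma 6.** *A configuration with a needle in the middle half of the base is equivalent to D₊ or D₋.*

*Proof.* A needle spans the box, so the height condition in Lemma 4 holds automatically. We can therefore widen it by one block and select a shifted needle inside the wider prism. In this way it can travel anywhere up to a fixed distance from the side walls.

The hexagons at these positions come within a bounded distance, independent of s₁, of every point of the base except those near the two acute corners. So there is a constant a with the following property:

(∗) *Every local move disjoint from a needle and at distance at least a from the two acute vertical edges is realizable.*

Indeed, move the needle towards the support U, and stop as soon as Lemma 4 applies to U. For large s₁, all earlier moves are disjoint from U, so they are a valid preparation.

Now apply Lemma 1(b) three times to corner sets. Each time, take as spare the new block farthest from the starting corner, so that removing it leaves a corner set.

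First use the given needle and (∗) to build a crystal of full height at the obtuse edge x = L_x, y = 1, large enough to contain another needle.

Next use that needle to extend the crystal to the region x > a₁, y ≤ L_y − a₁, where a₁ > a + R is a constant and the region is rounded to blocks.

Finally extend it to the whole box. The only moves not covered by (∗) lie near the acute edges. For these take K = {x ≥ a₂, y ≤ L_y − a₂}, with a₂ a larger constant. Near x = y = 1 use e = e₁, and near the opposite edge use e = −e₂. By Lemma 3, all trails enter K within a bounded number of steps, so Lemma 2 applies.

Only the last spare block remains. One more local move gives D₊ or D₋. ∎

### D. Counting

We now nucleate a needle, in the spirit of droplet arguments in bootstrap percolation [14]. Fix a large constant s₀ ≥ s₁. Let w be the least multiple of 6 exceeding A log N, where A is a large constant.

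For an axis in the middle half of the base, define its *tube* to be the set of sites of radius at most 5w. Its *seed* is the prism with cross-section Hex(s₀) and 2s₀+1 block layers, centred at mid-height z₀. For a site q, let δ(q) be the larger of its radius and |z − z₀|.

Call the tube *good* if both of the following hold:

1. The seed is crystalline.
2. No site q of radius at most 2w starts a staircase of length ⌈(ε/4) min(w,δ(q))⌉ that stays farther than R from the seed.

**A good tube produces a needle.** Suppose we have a crystalline prism of radius t = 6s ≤ w and half-height t + O(1), and have changed nothing at radii above t + C₁. The seed is such a prism.

Lemmas 1(b) and 4 widen it by one block, at the cost of a bounded number of layers at each end. Lemmas 1(b) and 5 then restore the height. Condition 2 supplies the hypothesis of Lemma 5: the staircases in question have δ ≤ 3t and lie where the configuration is unchanged. The new prism satisfies the same assumptions.

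Repeat until t = w. Then use Lemma 5 to extend the prism to the floor and the ceiling. By Lemma 6, a configuration with a good tube is equivalent to D₊ or D₋.

**A tube is good with probability at least c.** Choose a configuration uniformly, and condition on all dimers not contained in the tube.

Fix a row function and a site q of radius at most 2w. Put ℓ = R + 30. For jℓ ≤ w, let E_j be the event that the corresponding staircase from q has length at least jℓ.

Take a configuration in E_{j+1}. Its first jℓ steps determine the next site q′. Choose a block layer between R+1 and ℓ−1 layers below q′. By Lemma 1(a), make it crystalline at all sites within horizontal distance ℓ of q′.

This preserves the first jℓ steps but stops the staircase within the next ℓ. The change has bounded support, at a location that can be recovered from the result. The map is therefore at most C-to-one, and

$$\mathbb P(E_{j+1})\le C\,[\mathbb P(E_j)-\mathbb P(E_{j+1})].$$

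So staircase lengths have exponential tails, uniformly in the conditioning. The probability that condition 2 fails is at most

$$\sum_{\delta\ge s_0}C\delta^2e^{-c\delta}+Cw^2Ne^{-cw}<\tfrac12,$$

provided s₀ and A are large.

Now implant the seed by Lemma 1(a). This map preserves condition 2 and is boundedly many-to-one. So the tube is good with conditional probability at least an absolute constant p > 0.

**Proof of Theorem 1.** The box contains at least cL_xL_y/w² disjoint tubes. Whether a tube is good depends only on the dimers it contains. Successive conditioning shows that no tube is good with probability at most

$$(1-p)^{cL_xL_y/w^2}\le\exp(-c'L_xL_y/\log^2N).$$

It remains to compare the two signs. Choose cL_xL_yN well separated blocks in the bulk. By Lemma 1(a), each is crystalline with probability bounded below, conditionally on the dimers outside its neighbourhood. So at least one is crystalline, except with probability exp(−cL_xL_yN).

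Fix a covering of a block with the opposite sign. At the first chosen block that shows either this covering or the crystal, exchange the two. This involution reverses the sign. Each sign therefore has probability at least 1/2 − exp(−cL_xL_yN).

Combining the two estimates, and decreasing c, proves the theorem for the classes of D₊ and D₋. ∎

## IV. Discussion

Theorem 1 shows that every quantity conserved by flips is a function of the Pfaffian sign, outside a set of configurations of vanishing weight. Flip dynamics started from the crystal reaches essentially the whole positive sector. At the Rokhsar–Kivelson point, each flip class supports one ground state. Hence the equal-weight superposition of all coverings is, up to a vanishing error, an equal combination of just two of them.

The triangles enter in three places. They make the hopfion its own inverse (Appendix B). They allow crystals to be inserted into any configuration (Lemma 1). They also remove the obstruction to horizontal growth (Lemma 3).

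The results have limits. We do not decide whether the exceptional set in Theorem 1 is empty, or whether its exponent is optimal. We have not treated periodic boundaries. The constants are not explicit, so the theorem makes no claim about the 4×4×4 sample itself.

## Appendix A: Methods

### 1. Proof of Lemma 1

Write κ(Γ) for the number of components of a graph Γ. We first show that if Y is a face-connected union of blocks and Z ⊂ Y, then

$$\kappa(Y-Z)\le 1+\tfrac{11}{12}|Z|.\tag{A1}$$

Suppose a graph is divided into parts arranged in a tree, and each tree edge is assigned a family of disjoint bonds joining its two parts. After deleting Z, the quantity κ − 1 is at most the sum of the same quantities over the parts, plus the number of families all of whose bonds meet Z.

Divide a block into strips, each made of two adjacent rows in one layer. In zigzag order, every site of a strip is joined to the next two. So a strip contributes at most 1/2 per deleted site.

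Arrange the strips of a block in a path. Consecutive strips are joined by at least six disjoint bonds, and a site belongs to at most two such families. This adds at most 2/6 per deleted site.

Arrange the blocks in a spanning tree. Each interface has at least 36 disjoint bonds, and a site belongs to at most three interfaces. This adds at most 3/36. The three contributions sum to 11/12, proving (A1).

Now suppose K′∖K is a single block Q, and let W be the complement of K′. We need two facts:

- (i) Two blocks of W joined by a bond either share a face or have a common face-neighbour in W.
- (ii) The blocks of W joined to Q by a bond lie in a face-connected set Y₀ ⊂ W of bounded size.

For corner sets, (i) follows from monotonicity. For (ii), the part of W in the 3×3×3 array around Q is connected through its extreme corner.

For stacks, the only case to check in (i) is a pair (i,j), (i+1,j−1). If both common face-neighbours lie in Hex(s+1), the formula for the norm shows that one of the pair lies in Hex(s). This is impossible for a pair in W.

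For (ii), let Q have norm s+1. Each block of W bonded to Q lies outside Hex(s+1), or shares a face with a block outside it. In the layers concerned the outside of Hex(s+1) belongs to W, and it joins these blocks by short paths.

Delete the dimers meeting Q. This leaves a matching of W whose uncovered sites lie in Y₀ and are even in number. Let Y_j consist of the blocks within 2j face steps of Y₀ in W. Let Γ be the graph induced on Y_J and the partners of its sites, where J is a constant chosen below.

Augment the matching to a maximum matching of Γ; covered sites stay covered. Suppose it is not perfect. Then at least two sites of Y₀ are uncovered.

By the Tutte–Berge theorem [15], there is a set Z whose sites are matched into distinct components of Γ − Z, while the uncovered sites lie in further distinct components. Put z_j = |Z ∩ Y_j|. By (i), sites of Y_{j−1} have their partners in Y_j. Hence (A1) gives

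$$2+z_{j-1}\le\kappa(Y_j-Z)\le1+\tfrac{11}{12}z_j,\qquad 1\le j\le J.$$

Thus z_J ≥ (12/11)^J. Since |Y_J| ≤ CJ³, this is impossible for a suitable absolute J. (Expansion is used to obtain short augmenting paths in a similar way in Ref. [16].)

So Q can be made closed by a change outside K and within a bounded distance R of Q. We may then cover Q as we like.

For general K ⊂ K′, add blocks one at a time, by increasing norm for stacks and in monotone order for corner sets. Making each new block crystalline proves (a).

For (b), instead cover each new block so that the sign is preserved. Then take a spanning tree of K′∖K rooted at the spare block. Working inwards from the leaves, make each block crystalline, and simultaneously change the covering of its parent to preserve the sign. ∎

### 2. Proof of Lemma 2

Define the height h(d) of a dimer to be the scalar product of its midpoint with e. If p ∈ d and p+e ∈ d′ ≠ d, then h(d′) ≥ h(d) + 1/2.

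This gives a way to translate many dimers at once. Let Σ be a finite closed set. Suppose that on every line parallel to e, each maximal run of Σ is followed by j e-dimers outside Σ. Slide the dimers of Σ in decreasing order of height, and repeat j times. The contents of Σ are translated by 2je, and the vacated sites are filled with e-dimers.

Take m even. Wherever the shadow meets K, we may assume that the next m sites are covered by e-dimers. For vertical e this is already so. For horizontal e, flip adjacent pairs of vertical dimers, starting from the point of entry. The two layers of a crystalline pair have the same entry points, so this is consistent.

Let λ be the largest height of a dimer of D in U. Define:

- Σ₊, the dimers in the shadow of B with height greater than λ;
- Σ₀, the dimers in the shadow of U with height at most λ.

The set Σ₀ contains U, is closed in both D and D′, and has diameter bounded in terms of r alone.

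Given a constant ρ₁, choose j much larger than ρ₁, and then ρ and m much larger than j. In both configurations, translate Σ₊ by 4je and then Σ₀ by 2je.

Consider a line parallel to e that passes within ρ₁ of the translated Σ₀. On this line a run of Σ₊ began within O(ρ₁) of U, either where the height crosses λ or at a wall. Its first 4j sites were filled with e-dimers. So the two configurations now differ only in a bounded *island*, and all other dimers within distance ρ₁ of the island are e-dimers.

Suppose e is vertical. Choose a bounded parallelogram H in the base, with sides at least 20, containing the projection of the island. Theorem 2 connects the two configurations after they are extended vertically to H × Z. Up to translation there are only finitely many such pairs, so the flips fit within an absolute number of layers. Taking ρ₁ large enough proves the vertical case.

Suppose e is horizontal. We create a crystalline plate above or below the island, and then apply the vertical case.

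Two neighbouring lines of e-dimers in a layer always contain a flippable rhombus. Flip it and slide the two new dimers apart. Between them, the dimers on both lines are shifted by one site.

Proceeding from line to line on slightly shrinking intervals, we can prescribe the pattern on all lines but the last. If a wall parallel to e is nearby, we start from that wall. Other side walls are far from the island, because it lies in the middle of a segment of length about 4j inside the box.

Give all the chosen layers the same pattern and flip them in pairs. This produces a crystalline plate of any prescribed bounded size, if ρ₁ is large enough. A vertical trail moves at most one unit horizontally per layer, so a wide enough plate catches the whole vertical shadow. The vertical case finishes the proof. ∎

## Appendix B: Computation of the fundamental group

**Connectivity.** If a connected graph contains a triangle, its states of each parity are connected by toggles. For a triangle, each parity class is a tree. When a site is added, we can empty it by first making a neighbour occupied and then toggling the bond between them.

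In particular, inside such a graph we can prescribe the occupation of any proper subset of the sites. We use this freely below.

**Rotations and claws.** Two-colour a bipartite subgraph. Place tokens on its occupied black sites and its empty white sites. A toggle is then the hop of a token to a token-free neighbour.

On an oriented even cycle with k tokens, neither empty nor full, let g_k be the loop that uses each bond once in the forward direction. The order on adjacent bonds is forced, so g_k is well defined up to commutations. Hops along the cycle carry it to the corresponding loop at the new state.

The rhombus cell says that g₂ = 1 on a rhombus. Call a rhombus *odd* if it has one or three tokens. Its *loop* is g₁, for the colouring with one token.

A *claw* consists of three bonds at one site. It is *active* if it has two tokens. Its six states then form a loop, the familiar T-junction exchange [17].

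Let a, b, e be consecutive sites of a cycle, and let c be a neighbour of b off the cycle. Suppose there are tokens at a and c, and none at b or e. Then

$$g_k=(a\to b)(b\to e)\,\pi,$$

where π avoids b and c. Bringing the token at c into the cycle, rotating, and taking it out again gives

$$g_{k+1}=(c\to b)(b\to e)(a\to b)(b\to c)\,\pi=\sigma g_k.\tag{B1}$$

Here σ is the loop of the claw. This is the lasso relation of graph configuration spaces [18].

On a rhombus, (B1) gives σg₁ = 1. We obtain the following rule.

(★) *Suppose an odd rhombus and an active claw share two bonds, and the third leaf is outside the rhombus. Then their loops generate the same subgroup.*

To reduce to (B1), choose the colouring so that the fourth corner has no token. The rhombus then has exactly one token, which we move to a.

**Step 1: normal generators.** Build H one site at a time. Start with five consecutive zigzag sites in the middle of the two central rows, and complete those rows. Then add the rows above from left to right, and those below from right to left.

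Let H_n be the graph on the first n sites. For n ≥ 3, the next site v is adjacent to a path of two or three earlier sites. Any two consecutive sites of this path have another common neighbour in H_n.

Fill with discs all loops of active claws and odd rhombi on the first five sites, for all states of the other sites. We show by induction that both components become simply connected. This is clear for n = 3.

A component for H_{n+1} consists of two components for H_n, with v empty or occupied, joined by toggles of bonds vu. It suffices to show that the 2-cells identify all these connecting edges.

Fix u. If H_n − u is connected and contains a triangle, commutation identifies all the toggles of vu. The only exceptions occur for n = 3 or 4, when H_n − u is a path of two or three neighbours of u. There, a claw centred at u with leaf v identifies two toggles whose states differ by moving one occupied site along the path. Together with commutation, this again identifies them all.

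For consecutive neighbours u and u′, a rhombus cell identifies a toggle of vu with a toggle of vu′. A state of the required parity exists for this cell, except in the odd component for n = 3. There the filled loop of the odd rhombus does the same job.

Thus the fundamental group is normally generated by loops of claws and rhombi far from the boundary of H.

**Step 2: the group is cyclic.** Call a rhombus with sides e₁, e₂ a *square*. Take two odd squares in the same row or column, at an odd distance of at least five. We claim that their loops generate the same subgroup.

The two squares are the ends of a ladder. Their complement in H is connected and contains a triangle. So by toggles in the complement, and hops on the two squares, we can make the numbers of tokens on the rungs follow the pattern

$$\dots,0,1,2,1,0,1,2,1,\dots$$

with all single tokens on the same rail. Because the distance is odd, the four shifts of this pattern cover all four combinations of one or three tokens on the end squares. These toggles carry both loops along.

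Every square of the ladder is now odd. Each two consecutive squares share an active claw, made of their common rung and two bonds of one rail. Rule (★) proves the claim.

For any state S and any square, use toggles within distance one of the square to make it odd. Carry its loop back to S, and consider the cyclic subgroup it generates.

Two squares as in the claim have disjoint neighbourhoods, so they give the same subgroup, whichever toggles are used. Since H has sides at least 20, any two squares are linked by a chain of such pairs. Hence the subgroup T(S) is independent of all choices.

Given an edge of X(H), choose a square far from the toggled bond. This shows that the edge carries T(S) to the corresponding subgroup at its other end. So T(S) is normal.

It contains the normal generators from Step 1. Indeed, every claw has two bonds spanning a rhombus that avoids the third leaf, and (★) applies at a suitable point of the claw loop. Every rhombus has a side parallel to e₁ or e₂, and forms a short ladder with the square across that side. Arranging the rung pattern 1, 0, 1 links it to that square by (★).

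The fundamental group is therefore T(S). It is cyclic, and any claw loop away from the boundary generates it.

**Step 3: the generator has order at most two.** Take an interior site o with neighbours 0, …, 5 in cyclic order. Keep o occupied, and colour the even neighbours black. If 0 is the only occupied neighbour, the hexagon has four tokens, and

$$g_4=(12)(01)\,(34)(23)\,(50)(45),$$

where parentheses denote toggles.

The rhombus o, 0, 1, 2 gives (12)(01) = (o0)(o2), and likewise for the other two pairs. Hence

$$g_4=(o0)(o2)(o2)(o4)(o4)(o0)=1.$$

The same calculation with one occupied odd neighbour gives g₂ = 1.

The group is abelian, so these classes do not depend on the base point or on the state outside the hexagon and its centre. Similarly, the class of an oriented claw loop does not depend on the state outside the claw. Apply (B1) twice, using the same bond leading out of the hexagon:

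$$1=g_4=\sigma g_3=\sigma^2g_2=\sigma^2.$$

Since σ generates the group, the Proposition follows. ∎
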